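\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{enumitem}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Yields and $D^*$ polarization of $D_{sJ}^*(2860)$ as four resonance states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large ratio $R=N(D^*K)/N(DK)=1.10\pm0.24$ of $D_{sJ}^*(2860)$ has been attributed to the overlap of the four $1D$ charmed strange mesons. The estimates $R=0.99$ and $1.16$ that support this idea add partial widths, and the second also raises the $3^-$ mass by 96 MeV. We calculate the observable yields, using heavy quark spin symmetry for both production and decay. At the measured mass and with no fitted coupling, the narrow doublet gives $R=1.41$, and all four states give $1.34\le R\le2.56$ for any relative production of the doublets and any mixing of the $2^-$ states. For unmixed states we derive a sum rule for the longitudinal $D^*$ fraction, $f_L=(1+1/R)/4$, which the helicity data disfavor. We then solve the problem of two overlapping $2^-$ states and obtain the sharp range of the longitudinal yield, together with a lower bound that also holds when $DK^*$ and other channels are open. Mixing cannot remove the longitudinal events, but it can move them out of the narrow peak. A $2^-$ state that imitates natural parity exactly must have a width of $45^{+8}_{-12}$ MeV if pseudoscalar emission dominates, close to the width seen in $D^*K$. An explicit mixed solution describes the ratio, the helicity distribution and the width together.
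\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The BaBar Collaboration discovered $D_{sJ}^*(2860)$ in the inclusive $DK$ spectrum \cite{BaBar06}. It later observed the structure in $D^*K$ and measured \cite{BaBar09}
\begin{equation}
R=\frac{N(D^*K)}{N(DK)}=1.10\pm0.15\pm0.19 .
\label{Rexp}
\end{equation}
In $B_s$ decays, LHCb resolved the $DK$ structure into a broad $1^-$ state and a narrow $3^-$ state \cite{LHCb14}. Both experiments have also studied the helicity angle $\theta_H$ of the decay $D^*\to D\pi$. They find the $D^*K$ peak consistent with the $\sin^2\theta_H$ law of natural parity, although LHCb does not exclude an unnatural parity admixture \cite{BaBar09,LHCb16}. Table~\ref{tab1} lists the data that we use.

\begin{table}[b]
\caption{\label{tab1}Experimental masses and widths (in MeV).}
\begin{ruledtabular}
\begin{tabular}{lcc}
Signal & Mass & Width\\ \hline
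$D_{s1}^*(2860)\to DK$ \cite{LHCb14} & $2859\pm27$ & $159\pm80$\\
$D_{s3}^*(2860)\to DK$ \cite{LHCb14} & $2860.5\pm7.0$ & $53\pm10$\\
$D^*K$ peak \cite{BaBar09} (stat.\ only) & $2865.2\pm3.5$ & $44\pm8$\\
$D^*K$ peak \cite{LHCb16} & $2867.1\pm4.7$ & $50\pm17$
\end{tabular}
\end{ruledtabular}
\end{table}

At leading order, heavy quark effective theory (HQET) gives $R=0.39$ for the $3^-$ state \cite{CDN06} and $0.24$ for the $1^-$ state \cite{Wang15}. Zhong and Zhao proposed that a $2^-$ state, which cannot decay to $DK$, supplies the excess \cite{ZZ10}. Godfrey and Jardine also considered overlapping states and suggested an angular test \cite{GJ14}. Colangelo \emph{et al.}\ added the width of the $2^-$ partner of the $3^-$ state and found $0.99\pm0.05$ \cite{CDGN12}. Wang pointed out that all four $1D$ states may contribute \cite{Wang15}. Gandhi, Rai and Matsuki evaluated this case and found $1.16$, with two fitted couplings and with the $3^-$ state and its partner placed at 2956 and 2996 MeV \cite{GRM20}. Other studies use the $^3P_0$ model \cite{GM14}, an unquenched quark model \cite{Ni26}, spin symmetry breaking with $2S$--$1D$ mixing \cite{YG26}, or hadronic molecules \cite{Lu26}.

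Three points remain open in the four-resonance interpretation.
\begin{enumerate}[label=\roman*.]
\item A yield is a production rate times a branching fraction. Adding partial widths, as in Refs.~\cite{CDGN12,GRM20}, assumes that each state is produced in proportion to its total width.
\item The $2^-$ states emit longitudinally polarized $D^*$ mesons, so an explanation of Eq.~(\ref{Rexp}) must also face the helicity data.
\item The two $2^-$ states overlap and can mix, so their decays interfere.
\end{enumerate}

We treat these points together. The spin symmetry relations for decays are due to Isgur and Wise \cite{IW91}, and the description of fragmentation to Falk and Peskin \cite{FP94}. Interference of two partial waves in the helicity distribution is familiar from $D_{s1}(2536)$ \cite{Belle08,ZEUS09}. To our knowledge, the yields (\ref{yields}), the sum rule (\ref{quarter}), the polarization bounds (\ref{floor}) and (\ref{band}), and the width relation (\ref{transverse}) are new.

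Section~\ref{sec2} sets up the formalism and derives the sum rule. Section~\ref{sec3} gives the yields of unmixed states and compares them with the data. Section~\ref{sec4} treats the mixing, and Sec.~\ref{sec5} is a summary.

\section{Theoretical framework}
\label{sec2}

Heavy mesons form doublets with $J=s_\ell\pm\frac12$, where $s_\ell$ is the spin of the light degrees of freedom. The $1D$ family consists of $X=(1^-,2^-)$ with $s_\ell=\frac32$ and $Y=(2^-,3^-)$ with $s_\ell=\frac52$. They emit a pseudoscalar meson in a $P$ wave and an $F$ wave, respectively. At leading order a partial width is \cite{CDN06,Wang15}
\begin{gather}
\Gamma=G_{X,Y}\,c\,{\cal K}_{X,Y},\nonumber\\
{\cal K}_X=C\,m_fE^2p^3,\qquad {\cal K}_Y=C\,m_f\,p^7 .
\label{widths}
\end{gather}
Here $m_f$ is the mass of the final charmed meson, and $E$ and $p$ are the energy and momentum of the light meson. The flavor factor is $C=2$ for the two kaon modes together and $C=\frac23$ for the $\eta$. The constants $G_{X,Y}$ contain the couplings and the initial mass. For a final $(D,D^*)$ the spin factors are $c=(\frac23,\frac13)$ for $1^-$, $(0,1)$ for both $2^-$ states, and $(\frac37,\frac47)$ for $3^-$. As in Ref.~\cite{GRM20}, these modes are taken to saturate the widths unless we state otherwise.

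In inclusive production the charm quark is unpolarized, and in the heavy quark limit its spin takes no part in the fragmentation \cite{FP94}. The initial density matrix is therefore $\frac12\mathbf 1\otimes\rho_\ell$. A yield integrated over all orientations is rotationally invariant, so $\rho_\ell$ may be replaced by its average over rotations. By Schur's lemma, this average is a multiple of the identity for each $s_\ell$ and does not connect different $s_\ell$. Thus $X$ and $Y$ are produced incoherently, and the number of mesons of spin $J$ is
\begin{equation}
n_J=(2J+1)\,w ,
\label{count}
\end{equation}
with one weight, $w_X$ or $w_Y$, for each doublet.

For a decay to $D^*K$ with partial wave amplitudes $a_L$, the helicity amplitudes are \cite{JW59}
\begin{equation}
H_\lambda=\sum_L\sqrt{\frac{2L+1}{2J+1}}\,
\langle L\,0;1\,\lambda|J\,\lambda\rangle\,a_L .
\end{equation}
The squared coefficient for $\lambda=0$ is $(L+1)/(2L+1)$, $0$ and $L/(2L+1)$ for $J=L+1$, $L$ and $L-1$. The longitudinal fraction $\phi$ of a single partial wave is therefore given by
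\begin{equation}
(2J+1)\,\phi=
\begin{cases}
L+1, & J=L+1,\\
0, & J=L,\\
L, & J=L-1 .
\end{cases}
\label{phi}
\end{equation}
In particular, $\phi=\frac25$ for the $2^-$ state of $X$ and $\phi=\frac35$ for that of $Y$. Integration over the direction of the kaon and the azimuth of the pion removes the interference between different $J$, $J_z$ and $\lambda$. Whatever the spin alignment of the parents,
\begin{equation}
\frac{1}{N_*}\frac{dN_*}{d\cos\theta_H}
=\frac32 f_L\cos^2\theta_H+\frac34(1-f_L)\sin^2\theta_H .
\label{angular}
\end{equation}
We write $N_D$, $N_*$ and $N_L$ for the $DK$, $D^*K$ and longitudinal $D^*K$ yields, so that $R=N_*/N_D$ and $f_L=N_L/N_*$.

Now consider any doublet. Angular momentum and parity allow it a single partial wave, with $s_\ell=L\pm\frac12$. Its natural parity member has $J=L$ and gives no longitudinal events. The other member has $J=L\pm1$, and Eqs.~(\ref{count}) and (\ref{phi}) show that it gives $(s_\ell+\frac12)w$ longitudinal events in either case. The doublet contains $2(2s_\ell+1)w$ mesons, which is four times as many. Summing over complete doublets, we obtain
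\begin{equation}
N_L=\frac14\,(N_D+N_*),\qquad
f_L=\frac14\left(1+\frac1R\right).
\label{quarter}
\end{equation}

This sum rule holds for any number of doublets with any masses, couplings, form factors and weights, provided that the unnatural parity states are unmixed. It uses nothing about the natural parity states except their number. It is therefore unaffected by the chiral corrections of Ref.~\cite{Wang15}, and by the $D^*/D$ amplitude shifts and vector meson mixing of Ref.~\cite{YG26}. It is exact when the $\eta$ modes are counted together with the kaon modes. For the kaon modes alone we find a 2\% correction below.

\section{Numerical analysis}
\label{sec3}

We evaluate Eq.~(\ref{widths}) at 2860 MeV. The masses of $D$, $D^*$, $D_s$, $D_s^*$, $K$ and $\eta$ are taken as 1867.2, 2008.6, 1968.4, 2112.2, 495.6 and 547.9 MeV. Table~\ref{tab2} gives the results. The couplings cancel in the branching fractions, and the $2^-$ widths follow from those of their measured partners. For the two $2^-$ states we denote the total widths by $\Gamma_{X,Y}$ and the $D^*K$ widths by $\gamma_{X,Y}=b_{X,Y}\Gamma_{X,Y}$. The central values, in MeV, are
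\begin{equation}
\Gamma_X=89.6,\ \ \gamma_X=79.7,\ \ \Gamma_Y=24.9,\ \ \gamma_Y=23.8 .
\label{central}
\end{equation}

\begin{table}
\caption{\label{tab2}Kinematic factors (in GeV units) and the resulting properties of the unmixed $1D$ states.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Mode & $p$ & ${\cal K}_X$ & ${\cal K}_Y$\\ \hline
$DK$ & 0.7070 & 0.9839 & 0.3298\\
$D^*K$ & 0.5862 & 0.4768 & 0.09553\\
$D_s\eta$ & 0.5899 & 0.1746 & 0.03262\\
$D_s^*\eta$ & 0.4397 & 0.05908 & 0.004475\\ \hline
State & Width (MeV) & ${\cal B}(DK)$ & ${\cal B}(D^*K)$\\ \hline
$1^-$ $(X)$ & $159\pm80$ (input) & 0.6898 & 0.1671\\
$2^-$ $(X)$ & $90\pm45$ & 0 & 0.8897\\
$2^-$ $(Y)$ & $25\pm5$ & 0 & 0.9553\\
$3^-$ $(Y)$ & $53\pm10$ (input) & 0.6652 & 0.2569
\end{tabular}
\end{ruledtabular}
\end{table}

Multiplying the branching fractions by Eq.~(\ref{count}) gives
\begin{align}
N_D&=4.657\,w_Y+2.069\,w_X,\nonumber\\
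N_*&=6.575\,w_Y+4.950\,w_X,\label{yields}\\
N_L&=2.866\,w_Y+1.779\,w_X .\nonumber
\end{align}
The ratio $N_L/(N_D+N_*)$ is 0.255 for $Y$ and 0.253 for $X$, in agreement with Eq.~(\ref{quarter}).

\subsection{$D_{s3}^*(2860)$ and its spin partner}

The narrow doublet alone gives
\begin{equation}
R=0.386+\frac57\,\frac{0.9553}{0.6652}=1.41,\qquad f_L=0.44 .
\label{RY}
\end{equation}
This ratio is 1.3 standard deviations above Eq.~(\ref{Rexp}), with no fitted parameter and no shift of the $3^-$ mass. The $2^-$ mass enters only through $b_Y$, which changes by about 0.01 for a shift of 30 MeV.

Yu and Geng find a correction of about $-20\%$ to the $D^*$ amplitude of the $P$-wave doublet \cite{YG26}. A correction of $-20\%$ or $+20\%$ here would give $(R,f_L)=(1.17,0.47)$ or $(1.70,0.40)$. A large ratio is thus natural, but it comes with a large $f_L$.

\subsection{$D_{s1}^*(2860)$ and its spin partner}

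As $w_X/w_Y$ grows from zero to infinity, $R$ rises from 1.41 to 2.39 and $f_L$ falls from 0.44 to 0.36. Equal weights give $R=1.71$ and $f_L=0.40$. The value 1.16 of Ref.~\cite{GRM20} is not reached for any weights. Since the $X$ states are broad, a fit to the spectrum may assign much of their yield to the background.

A large $f_L$ follows even without Eq.~(\ref{count}). Let $r$ be the $D^*K/DK$ ratio of the natural parity states alone. The $2^-$ states then supply a fraction $1-r/R$ of the $D^*K$ events. If they are unmixed, then for any production rates and any further decay modes
\begin{equation}
\frac25\left(1-\frac rR\right)\le f_L\le\frac35\left(1-\frac rR\right).
\label{anyprod}
\end{equation}
With $r=0.39$ and $R=1.10$ this gives $0.26\le f_L\le0.39$. The partial widths used in Ref.~\cite{GRM20} imply
$f_L=(\frac25\times44.5+\frac35\times19.5)/85.9=0.34$.

\subsection{Helicity data}

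LHCb gives peak yields $N_{\rm in}=2500\pm600$ for $|\cos\theta_H|<\frac12$ and $N_{\rm out}=1000\pm400$ for $|\cos\theta_H|>\frac12$ \cite{LHCb16}. Integrating Eq.~(\ref{angular}) gives
\begin{equation}
\frac{N_{\rm out}}{N_{\rm in}}=\kappa\equiv\frac{5+9f_L}{11-9f_L}.
\end{equation}
For a flat acceptance the data therefore correspond to $f_L=-0.05\pm0.17$. We compare a prediction with them through the pull
$(\kappa N_{\rm in}-N_{\rm out})/(\kappa^2\sigma_{\rm in}^2+\sigma_{\rm out}^2)^{1/2}$.

Table~\ref{tab3} shows that the unmixed HQET solutions have pulls of 2.1 to 2.5. These numbers are only indicative. The same LHCb fits find no $D_{s1}^*(2700)$ signal in the outer sample, where $\frac5{16}$ of it belongs, which points to a sizable background uncertainty. Still, neither BaBar nor LHCb reports the nearly flat distribution that Eq.~(\ref{RY}) requires. In addition, 73\% of the $D^*K$ events in Eq.~(\ref{RY}) come from a state only 25 MeV wide.

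\begin{table}
\caption{\label{tab3}Predictions and their pulls against the BaBar ratio and the LHCb helicity yields. Theoretical errors are not included. The mixed solution is Eq.~(\ref{example}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Scenario & $R$ & Pull & $f_L$ & Pull\\ \hline
$3^-$ alone & 0.39 & $-2.9$ & 0 & 0.3\\
Sum of widths \cite{GRM20} & 1.16 & 0.2 & 0.34 & 2.1\\
Unmixed, $w_X=0$ & 1.41 & 1.3 & 0.44 & 2.5\\
Unmixed, $w_X=w_Y$ & 1.71 & 2.5 & 0.40 & 2.4\\
Widths of Ref.~\cite{GM14}, $w_X=0$ & 0.86 & $-1.0$ & 0.18 & 1.3\\ \hline
Mixed, narrow peak, $w_X=0$ & 1.22 & 0.5 & 0.09 & 0.8\\
Mixed, narrow peak, $w_X=w_Y$ & 1.39 & 1.2 & 0.05 & 0.6\\
Mixed, all events, $w_X=0$ & 1.38 & 1.2 & 0.22 & 1.5\\
Mixed, all events, $w_X=w_Y$ & 1.70 & 2.5 & 0.31 & 2.0
\end{tabular}
\end{ruledtabular}
\end{table}

One way to reduce the tension lies outside leading order HQET. The $^3P_0$ model of Ref.~\cite{GM14} has a larger $r$, and its narrow $2^-$ state decays mainly to $DK^*$. In that model the $3^-$ state has $DK$, $D^*K$ and total widths of 20, 12 and 34 MeV, and the $2^-$ state has $D^*K$ and total widths of 16 and 75 MeV. Combining these with Eq.~(\ref{count}) gives $R=0.86$ and $f_L=0.18$, which the data allow. The other way is mixing.

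\section{Mixing of the $2^-$ states}
\label{sec4}

Mixing can change the polarization drastically. For $D_{s1}(2536)$, spin symmetry predicts a pure $D$ wave and $\phi=\frac23$. The measured distribution is $1+A\cos^2\theta_H$ with $A\simeq-0.74$ \cite{ZEUS09}, so that $\phi=(1+A)/(3+A)\simeq0.12$. The cause is a large $S$-wave amplitude \cite{Belle08}. We now determine how far the same effect can go at 2.86 GeV.

Overlapping states are described by an effective Hamiltonian ${\cal H}=M-\frac i2\Gamma$, with Hermitian $M$ and positive $\Gamma=\sum_c\Gamma_c$. The sum runs over the decay channels. We use the Weisskopf--Wigner approximation, in which these matrices do not depend on the energy. For an initial density matrix $\rho$, the yield in channel $c$ is
\begin{equation}
N_c=\Tr(\Gamma_c\tau),\qquad
\tau=\int_0^\infty\! dt\,e^{-i{\cal H}t}\rho\,e^{i{\cal H}^\dagger t}.
\end{equation}
Integrating the time derivative of the integrand gives
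\begin{equation}
i[M,\tau]+\tfrac12\{\Gamma,\tau\}=\rho .
\label{lyap}
\end{equation}

In an orthonormal eigenbasis of $\tau$, the commutator has no diagonal elements. Hence the eigenvalues satisfy $\tau_k\Gamma_{kk}=\rho_{kk}$. Positivity of $\rho$ and the Cauchy--Schwarz inequality then give, for any vector $z$,
\begin{equation}
z^\dagger\rho z\le\Big(\sum_k|z_k|\sqrt{\tau_k\Gamma_{kk}}\Big)^2
\le(z^\dagger\tau z)\,\Tr\Gamma .
\end{equation}
Each $\Gamma_c$ is a sum of matrices $zz^\dagger$, so
\begin{equation}
N_c\ge\frac{\Tr(\Gamma_c\,\rho)}{\Tr\Gamma}.
\label{general}
\end{equation}
This is a matrix form of a classical endpoint inequality for sums of exponentials (see, e.g., Ref.~\cite{BE95}). The mass matrix has dropped out, and $\Tr\Gamma$ is the sum of the pole widths.

For the $2^-$ states we use the basis $(X,Y)$, where $\rho={\rm diag}(n_X,n_Y)$ and $n_{X,Y}=5w_{X,Y}$. By Eq.~(\ref{phi}), the longitudinal amplitude of a state $v$ is $h^Tv$, with
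\begin{equation}
h=\Big(e^{i\chi}\sqrt{2\gamma_X/5},\ \sqrt{3\gamma_Y/5}\Big).
\end{equation}
The relative phase $\chi$ is left arbitrary. Let $\Gamma_n$ and $\Gamma_b$ be the widths of the narrow and broad $2^-$ poles, and $\Gamma_3$ that of the $3^-$ state. The spin factors in Eq.~(\ref{widths}) give $N(3^-\to D^*K)=4w_Y\gamma_Y/\Gamma_3$. Equation~(\ref{general}) becomes
\begin{align}
N_L&\ge\frac{2\gamma_Xw_X+3\gamma_Yw_Y}{\Gamma_n+\Gamma_b}\nonumber\\
&\ge\frac34\,\frac{\Gamma_3}{\Gamma_n+\Gamma_b}\,N(3^-\to D^*K).
\label{floor}
\end{align}
The last form contains only measurable quantities. It holds for every mass matrix, every $\chi$ and $w_X$, and any further channels such as $DK^*$. Its coefficient is 0.35 for the widths of Table~\ref{tab2} and 0.10 for those of Ref.~\cite{GM14}.

When pseudoscalar emission saturates the widths, we can solve Eq.~(\ref{lyap}) completely. The $P$ and $F$ waves are orthogonal, so $\Gamma$ is diagonal and
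\begin{equation}
{\cal H}=\begin{pmatrix}
m_X-\frac i2\Gamma_X&\delta\\ \delta&m_Y-\frac i2\Gamma_Y
\end{pmatrix}.
\end{equation}
Any phase of $\delta$ has been absorbed in $\chi$. Put $\Delta=m_X-m_Y$, $\bar\Gamma=(\Gamma_X+\Gamma_Y)/2$ and $u=2\delta\,{\rm Im}\,\tau_{XY}$. The components of Eq.~(\ref{lyap}) are
\begin{gather}
\Gamma_X\tau_{XX}=n_X-u,\qquad \Gamma_Y\tau_{YY}=n_Y+u,\nonumber\\
(\bar\Gamma+i\Delta)\,\tau_{XY}=i\delta\,(\tau_{XX}-\tau_{YY}).
\label{components}
\end{gather}
Define
\begin{gather}
u_0=\frac{n_X\Gamma_Y-n_Y\Gamma_X}{2\bar\Gamma},\qquad
e^{i\psi}={\rm sgn}(\delta)\frac{\Delta+i\bar\Gamma}{|\Delta+i\bar\Gamma|},\nonumber\\
\tan^2\vartheta=\frac{4\delta^2\bar\Gamma^2}{\Gamma_X\Gamma_Y(\Delta^2+\bar\Gamma^2)},
\qquad 0\le\vartheta<\frac\pi2 .
\end{gather}
The first line of Eq.~(\ref{components}) gives $\tau_{XX}-\tau_{YY}=2\bar\Gamma(u_0-u)/(\Gamma_X\Gamma_Y)$. The second then gives $u=(u_0-u)\tan^2\vartheta$. Therefore
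\begin{gather}
u=u_0\sin^2\vartheta,\nonumber\\
\sqrt{\Gamma_X\Gamma_Y}\,\tau_{XY}=u_0\,e^{i\psi}\sin\vartheta\cos\vartheta .
\label{solution}
\end{gather}

The $D^*K$ yield of the $2^-$ states is $b_X(n_X-u)+b_Y(n_Y+u)$. Both brackets are nonnegative, so this yield lies between $b_X(n_X+n_Y)$ and $b_Y(n_X+n_Y)$. Adding the natural parity yields, we find
\begin{equation}
\frac{6.247w_Y+4.950w_X}{N_D}\le R\le\frac{6.575w_Y+5.278w_X}{N_D}.
\label{Rband}
\end{equation}
Thus $1.34\le R\le2.56$ for all weights, mixings and couplings, and $1.34\le R\le1.42$ for $w_X=0$. The ratio is almost insensitive to mixing.

The polarization is sensitive to it. With $\alpha=\frac25b_X$ and $\beta=\frac35b_Y$, Eq.~(\ref{solution}) gives
\begin{gather}
N_L=\alpha n_X+\beta n_Y+u_0\Phi,\label{NL}\\
\Phi=(\beta-\alpha)\sin^2\vartheta+\sqrt{\alpha\beta}\,\sin2\vartheta\,\cos(\psi+\chi).\nonumber
\end{gather}
The identities
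\begin{align}
\beta-\Phi&=\big|\sqrt\beta\cos\vartheta-\sqrt\alpha\,e^{i(\psi+\chi)}\sin\vartheta\big|^2,\nonumber\\
\alpha+\Phi&=\big|\sqrt\alpha\cos\vartheta+\sqrt\beta\,e^{i(\psi+\chi)}\sin\vartheta\big|^2
\end{align}
show that $-\alpha\le\Phi\le\beta$. Hence $N_L$ lies between the two values
\begin{equation}
\alpha n_X+\beta\,\frac{(n_X+n_Y)\Gamma_Y}{\Gamma_X+\Gamma_Y},\quad
\beta n_Y+\alpha\,\frac{(n_X+n_Y)\Gamma_X}{\Gamma_X+\Gamma_Y}.
\label{band}
\end{equation}
This range is sharp. At any $\Delta$, the size of $\delta$ can be chosen to give any $\vartheta$. The value of $\Delta$ and the sign of $\delta$ can be chosen to give $\cos(\psi+\chi)=\pm1$, as a limit $|\Delta|\to\infty$ when $\sin\chi=0$. For $w_X=0$ the first value equals the bound (\ref{floor}), which is therefore sharp as well.

With the central widths, $N_L/w_Y$ ranges from 0.62 to 4.26 for $w_X=0$, and from 3.03 to 5.65 for $w_X=w_Y$. Equations~(\ref{floor}) and (\ref{Rband}) give
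\begin{equation}
f_L\ge\frac{0.62\,w_Y+1.39\,w_X}{6.575\,w_Y+5.278\,w_X}>0.09 .
\end{equation}
The complete signal can never be purely transverse.

A single pole, however, can be. Write the eigenvectors of ${\cal H}$ as $v_n=(\epsilon,1)$ and $v_b=(1,-\epsilon)$, with eigenvalues $\lambda_{n,b}=m_{n,b}-\frac i2\Gamma_{n,b}$. The imaginary part of $v_n^\dagger{\cal H}v_n=\lambda_nv_n^\dagger v_n$ gives
\begin{equation}
\Gamma_n=\frac{|\epsilon|^2\Gamma_X+\Gamma_Y}{1+|\epsilon|^2}.
\end{equation}
The narrow pole is absent from the longitudinal amplitude when $h^Tv_n=0$. This requires $|\epsilon|^2=3\gamma_Y/2\gamma_X$, whatever the phase $\chi$. A $2^-$ state with an exact $\sin^2\theta_H$ distribution must therefore have
\begin{equation}
\Gamma_n=\frac{3\gamma_Y\Gamma_X+2\gamma_X\Gamma_Y}{2\gamma_X+3\gamma_Y}
=45^{+8}_{-12}\ {\rm MeV}.
\label{transverse}
\end{equation}
The errors come from the two input widths, which were measured in $DK$. The result agrees with both $D^*K$ widths in Table~\ref{tab1}. The mixing that hides the unnatural parity of this state also raises its width from 25 MeV to about the observed value.

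It remains to show that finite parameters come close to this situation. The experiments fit a narrow peak above a smooth background, so we need the area of that peak. Since
$(E-{\cal H})^{-1}=\sum_{a=n,b}v_av_a^T/[(1+\epsilon^2)(E-\lambda_a)]$,
the mass spectrum of a channel with amplitude vector $g$ is
\begin{gather}
\frac{dN}{dE}=\sum_{i=X,Y}\frac{n_i}{2\pi}
\left|\frac{A_n^i}{E-\lambda_n}+\frac{A_b^i}{E-\lambda_b}\right|^2,\nonumber\\
A_a^i=\frac{(g^Tv_a)\,(v_a)_i}{1+\epsilon^2}.
\end{gather}
A partial fraction expansion splits this into a Lorentzian and an antisymmetric term at each pole. The narrow Lorentzian has the area
\begin{equation}
Z=\sum_i n_i\left[\frac{|A_n^i|^2}{\Gamma_n}
+{\rm Im}\,\frac{A_n^iA_b^{i*}}{\lambda_n-\lambda_b^*}\right].
\label{area}
\end{equation}
The longitudinal area $Z_L$ follows from $g=h$. The full $D^*K$ area $Z_*$ is the sum of the results for $g=(\sqrt{\gamma_X},0)$ and $g=(0,\sqrt{\gamma_Y})$.

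As an example, take the widths (\ref{central}) and
\begin{equation}
\delta=30\ {\rm MeV},\qquad\Delta=40\ {\rm MeV},\qquad\chi=0 .
\label{example}
\end{equation}
Then $\lambda_b-\lambda_n=(67.3-19.2i)$ MeV and $\epsilon=-0.454-0.219i$. The pole widths are $\Gamma_n=38$ MeV and $\Gamma_b=76$ MeV. Equation~(\ref{area}) gives
\begin{align}
Z_*&=0.781\,n_Y+0.150\,n_X,\nonumber\\
Z_L&=0.104\,n_Y-0.034\,n_X ,
\end{align}
where the negative term is an interference effect. We place the narrow pole at the observed peak and add the $3^-$ yields, $4.657w_Y$ in $DK$ and $1.799w_Y$ in $D^*K$. As $w_X/w_Y$ goes from 0 to 1, the narrow peak has
\begin{equation}
R=1.22\text{ to }1.39,\qquad f_L=0.09\text{ to }0.05 .
\end{equation}
It consists of two Lorentzians of widths 38 and 53 MeV. The ratio, the polarization and the width all agree with the data. Table~\ref{tab3} also lists the yields over all masses, from Eq.~(\ref{NL}) with $\tan^2\vartheta=1.084$ and $\cos\psi=0.573$. If the experimental fits absorb the second pole into the peak, small $w_X/w_Y$ is preferred.

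In this example most of the longitudinal events belong to the second pole, near 2.93 GeV. Reversing the signs of $\delta$ and $\Delta$ leaves all yields unchanged and puts that pole near 2.79 GeV. A search at the higher mass must separate it from the $1^+$ state $D_{s1}(2933)$ \cite{LHCb26}.

Equation~(\ref{example}) is a chosen point and not a fit. Its $\delta$ is comparable to the 34 MeV splitting of $D_{s2}^*(2573)$ and $D_{s1}(2536)$. It is much larger than in the relativized quark model, where the $2^-$ states are almost pure $s_\ell$ states \cite{GM14}, and we have not derived it from dynamics.

\section{Summary}
\label{sec5}

We have calculated the yields and the $D^*$ polarization of $D_{sJ}^*(2860)$ as four resonance states. The narrow doublet gives $R=1.41$ at the measured mass, so the large BaBar ratio needs neither a fitted coupling nor a heavier $3^-$ state. For unmixed states the sum rule $f_L=(1+1/R)/4$ then requires a large longitudinal component, which the helicity data disfavor.

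Mixing of the $2^-$ states leaves the total ratio nearly unchanged and moves the longitudinal yield within the sharp range (\ref{band}). It can make the narrow $2^-$ state transverse, in which case the width of that state is $45^{+8}_{-12}$ MeV. We have given a solution whose narrow peak agrees with the measured ratio, helicity distribution and width.

These results assume spin symmetric production and, for the mixing, energy independent widths. The first assumption has $1/m_c$ corrections, and the second is only approximate for an $F$ wave. Present data do not establish the $2^-$ states, and they do not decide between strong mixing and a large $DK^*$ width.

The longitudinal spectrum can settle these questions. By Eq.~(\ref{angular}), it is obtained by weighting each $D^*K$ event with $(5\cos^2\theta_H-1)/2$, which removes all natural parity contributions. Unmixed HQET states would give a 25 MeV wide peak containing about 44\% of the narrow $D^*K$ signal. Strong mixing would give a broader, displaced structure, while a large $DK^*$ width would produce a peak in $DK\pi$. In all three cases the longitudinal yield must satisfy Eq.~(\ref{floor}). This measurement can be made with the inclusive samples of LHCb and Belle~II.

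\end{document}
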